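\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
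\newcommand{\norm}{\trianglelefteq}
\newcommand{\subn}{\mathrel{\trianglelefteq\!\trianglelefteq}}
\def\<{\langle}
\def\>{\rangle}
\renewcommand{\phi}{\varphi}

\title[Wielandt's Join Theorem over discrete $p$-toral groups]{Wielandt's Join Theorem for fusion systems over discrete $p$-toral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saturated fusion systems over discrete $p$-toral groups encode the $p$-local structure of compact Lie groups and $p$-compact groups, as well as that of finite groups. Henke proved an analogue of Wielandt's Join Theorem for fusion systems over finite $p$-groups. We prove it over every discrete $p$-toral group and for arbitrary families of subnormal subsystems. In particular, the subnormal subsystems form a complete lattice, and normal subsystems have products. The main tool is an approximation by finite saturated fusion systems which preserves inclusions and normality.
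\end{abstract}

\maketitle

\section{Introduction}

By Wielandt's Join Theorem \cite{W}, the subnormal subgroups of a finite group are closed under joins. Robinson \cite{Rob} and Roseblade \cite{Ros} extended this to groups with the minimal condition on subnormal subgroups. Henke \cite[Theorem~2]{H} found the analogue for a saturated fusion system $\F$ over a \emph{finite} $p$-group: given two subnormal subsystems of $\F$, there is a smallest saturated subsystem in which both are subnormal, and it is subnormal in $\F$.

Broto, Levi and Oliver \cite{BLO1} defined saturated fusion systems over all discrete $p$-toral groups, that is, over all locally finite artinian $p$-groups. Such systems arise from compact Lie groups, from $p$-compact groups, and from linear torsion groups in characteristic different from $p$. We show that the Join Theorem holds in this generality. Ascending chains of subnormal subsystems need no longer terminate, so we allow infinite families.

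\begin{Th}\label{T:Join}
Let $\F$ be a saturated fusion system over a discrete $p$-toral group $S$. Let $(\E_i)_{i\in I}$ be any non-empty family of subnormal subsystems of $\F$, where $\E_i$ is a subsystem over $T_i$. Among the saturated subsystems of $\F$ in which every $\E_i$ is subnormal there is a smallest one. It is a subnormal subsystem of $\F$ over $\<T_i\colon i\in I\>$, and it is normal in $\F$ if every $\E_i$ is.
\end{Th}

Already for finite $S$, the subsystem generated by the $\E_i$ can fail to be saturated, and a smallest saturated subsystem containing them need not exist \cite[Example~5.9]{H}. Products of normal subsystems over finite $p$-groups are due to Chermak and Henke \cite[Theorem~C]{CH}. For infinite $S$ we know of no earlier general construction, even for two normal subsystems.

The \emph{defect} of a subnormal subgroup or subsystem is the least length of a subnormal series for it.

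\begin{Th}\label{T:Lattice}
Let $\F$ be a saturated fusion system over a discrete $p$-toral group $S$. The subnormal subsystems of $\F$, ordered by subnormality, form a complete lattice, and the normal subsystems form a complete sublattice. Passing to the underlying subgroup of $S$ preserves all joins and meets. If the identity component of $S$ has rank $m$ and index $p^k$, then every subnormal subsystem of $\F$ has defect at most $k+2+(m+k)^2\log_2p$.
\end{Th}

Both theorems are contained in Theorem~\ref{T:Main}.

Henke's proof rests on the theory of finite regular localities. We do not extend that theory, nor the results of \cite{H} on localities and groups. Instead we use her theorem at finite levels and pass to a limit. The following result makes this possible.

\begin{Th}\label{T:Trunc}
Let $\F$ be a saturated fusion system over a discrete $p$-toral group $S$. There is an increasing sequence of finite subgroups $S[n]$ with union $S$, and for each saturated subsystem $\E$ over $T\leq S$ there are subsystems $\E[n]\subseteq\E$ over $T\cap S[n]$, defined for large $n$, such that the following hold for all saturated subsystems $\D,\E$ of $\F$.
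\begin{itemize}
\item[(a)] $\E[n]$ is saturated for large $n$. Each morphism of $\E$ between finite subgroups lies in $\E[n]$ for large $n$.
\item[(b)] If $\D\subseteq\E$, then $\D[n]\subseteq\E[n]$ for large $n$.
\item[(c)] If $\D\norm\E$, then $\D[n]\norm\E[n]$ for large $n$.
\end{itemize}
\end{Th}

The existence of finite saturated approximations of a single system is a theorem of Gonz\'alez \cite{G1,G2}. He takes fixed points of the unstable Adams operations on a linking system which were constructed by Junod, Levi and Libman \cite{JLL}. Our construction is modelled on these papers. In particular, we take from them the idea of fixing finitely many representative morphisms, and the reduction to subgroups with centric closure. We work without linking systems, so that (b) is almost immediate, and we prove (a) for our construction. The new content is in (b) and (c).

For the return from finite levels we show that limits of normal subsystems are normal (Proposition~\ref{P:Limit}). The closest earlier result is \cite[Proposition~3.10]{BLO3}, on the saturation of increasing unions. Our families are not assumed to be increasing.

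\subsubsection*{Organization of the paper}
Section~\ref{S:Back} collects background. In Section~\ref{S:Finite} we construct subnormal series of bounded length over finite $p$-groups. Theorem~\ref{T:Trunc} is proved in Section~\ref{S:Trunc}, limits are treated in Section~\ref{S:Limit}, and Theorems~\ref{T:Join} and~\ref{T:Lattice} follow in Section~\ref{S:Join}.

Homomorphisms act on the right, and $c_s$ is the map $x\mapsto x^s=s^{-1}xs$. Unexplained terminology is as in \cite[Part~I]{AKO} and \cite[Sections~1--2]{BLO2}.

\section{Some background on fusion systems over discrete $p$-toral groups}\label{S:Back}

A discrete $p$-toral group $P$ has a normal subgroup $P^\circ\cong(\mathbb Z/p^\infty)^m$ of finite $p$-power index, its \emph{identity component}. Its \emph{order} is the pair $|P|=(m,|P:P^\circ|)$, ordered lexicographically. The group $P$ is artinian and locally finite, so $P=XP^\circ$ for some finite subgroup $X$. If $Q<P$, then $|Q|<|P|$ and $Q<N_P(Q)$; see \cite[Section~1]{BLO1}. We write $\Omega_n(P^\circ)=\{u\in P^\circ\colon u^{p^n}=1\}$.

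By \cite[Corollary~1.8]{BLO2}, a fusion system over such a group is saturated if and only if every subgroup is conjugate to a fully automized and receptive one and the \emph{continuity axiom} holds. This axiom says that a homomorphism belongs to the system if its restrictions to all finite subgroups do.

\smallskip
\textbf{For the rest of this section, $\F$ is a saturated fusion system over a discrete $p$-toral group $S$.}
\smallskip

For $K\leq\Aut(Q)$ put $\Aut_\F^K(Q)=K\cap\Aut_\F(Q)$, $\Aut_S^K(Q)=K\cap\Aut_S(Q)$ and $N_S^K(Q)=\{s\in N_S(Q)\colon c_s|_Q\in K\}$. We use the following facts.
\begin{itemize}
\item[(F1)] \cite[Lemma~2.5]{BLO1} The set $\Hom_\F(P,Q)/\Inn(Q)$ is finite for all $P,Q\leq S$. Hence $\Out_\F(P)$ is finite and $\Aut_\F(P)$ is locally finite.
\item[(F2)] \cite[Lemma~2.2]{BLO2} A subgroup is receptive if and only if it is fully centralized. If $Q$ is fully $K$-normalized, then $Q$ is receptive and $|\Aut_\F^K(Q):\Aut_S^K(Q)|$ is finite and prime to $p$. Moreover, for each $\F$-isomorphism $\phi\colon P\to Q$ there is then $\alpha\in\Aut_\F^K(Q)$ such that $\phi\alpha$ extends in $\F$ to $PN_S^{\phi K\phi^{-1}}(P)$.
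\item[(F3)] \cite[Lemma~2.4]{BLO1} If $P\leq S^\circ$, then the fully centralized conjugates of $P$ lie in $S^\circ$, and each element of $\Hom_\F(P,S^\circ)$ extends to an element of $\Aut_\F(S^\circ)$.
\item[(F4)] \cite[Definition~3.1, Lemma~3.2, Proposition~3.3]{BLO1} There is an idempotent, inclusion-preserving operation $P\mapsto P^\bullet$ on the subgroups of $S$ with $P\leq P^\bullet=P(P^\bullet)^\circ$. The subgroups $P^\bullet$ fall into finitely many $S$-conjugacy classes. Each $\phi\in\Hom_\F(P,Q)$ extends to a unique element of $\Hom_\F(P^\bullet,Q^\bullet)$.
\end{itemize}
By (F2), centric subgroups are receptive, and a receptive subgroup $Q$ with $C_S(Q)\leq Q$ is centric.

We call $P$ \emph{closed} if $P=P^\bullet$, and \emph{dense in $Q$} if $P\leq Q\leq P^\bullet$. In the latter case every $\F$-morphism on $P$ extends uniquely to one on $Q$. Closed subgroups have only finitely many orders. So we can argue by downward induction on $|P^\bullet|$. For the same reason, if $Q$ is the union of an increasing sequence of subgroups, then all but finitely many of them are dense in $Q$.

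Normality is defined as by Aschbacher \cite{A}; see \cite[Definition~1.4]{OR}. A saturated subsystem $\E$ over a strongly closed subgroup $T$ is \emph{normal} in $\F$ if it satisfies the following conditions.
\begin{itemize}
\item \emph{Invariance:} $\E^\beta=\E$ for all $\beta\in\Aut_\F(T)$.
\item \emph{Frattini condition:} each $\F$-morphism defined on a subgroup of $T$ has the form $\phi\beta$, with $\phi$ in $\E$ and $\beta\in\Aut_\F(T)$.
\item \emph{Extension condition:} each $\alpha\in\Aut_\E(T)$ extends to some $\bar\alpha\in\Aut_\F(TC_S(T))$ with $[C_S(T),\bar\alpha]\leq Z(T)$.
\end{itemize}
Subnormality, written $\subn$, is the transitive closure of normality. The first two conditions imply the following strong form of invariance:
\begin{equation}\label{E:Strong}
\alpha^{-1}\phi\alpha\text{ lies in }\E\text{ if }P,Q\leq R\leq T,\ \phi\in\Hom_\E(P,Q),\ \alpha\in\Hom_\F(R,S).
\end{equation}

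We need a variant of Alperin's fusion theorem, proved by the usual argument.

\begin{lemma}\label{L:Alperin}
Let $V\leq S$, and let $\R$ be a non-empty set of subgroups of $V$ which contains all $\F$-conjugates and all overgroups in $V$ of its members. Then every $\F$-morphism defined on a member of $\R$ is a composite of restrictions of elements of $\Aut_\F(V)$ and of automorphisms $\alpha^{-1}c_x\alpha$, where $R\in\R$, $\alpha\in\Aut_\F(R)$ and $x\in N_V(R)$.
\end{lemma}

\begin{proof}
Let $\phi\colon R\to R'$ be an isomorphism with $R\in\R$, and use downward induction on $|R^\bullet|$. After extending $\phi$ we may assume that $R=R^\bullet\cap V<V$. Every conjugate $R_1$ of $R$ then has the same property, so the assertion holds for morphisms defined on $N_V(R_1)$. By (F2), such morphisms carry $R$ and $R'$ onto one fully normalized subgroup. So assume that $R=R'$ is fully normalized.

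Let $A$ be the normal closure of $\Aut_V(R)$ in $\Aut_\F(R)$. By the Frattini Argument in $\Out_\F(R)$, we have $\phi=\alpha\gamma$, where $\alpha\in A$ and $\gamma$ normalizes $A\cap\Aut_S(R)$. As $R$ is receptive, $\gamma$ extends to $N_V(R)$. The assertion follows.
\end{proof}

The next lemma is a special case of results in \cite{Rob,Ros}.

\begin{lemma}\label{L:Torus}
If $T$ is a subnormal subgroup of $S$, then $S^\circ$ normalizes $T$.
\end{lemma}

\begin{proof}
The group $T$ acts on the divisible group $S^\circ$ through a finite quotient. Averaging gives $S^\circ=[S^\circ,T]C_{S^\circ}(T)$. Hence $[S^\circ,T]=[S^\circ,T,\dots,T]$ for any number of entries $T$, and this lies in $T$ if there are enough of them.
\end{proof}

\section{Subnormal series over finite $p$-groups}\label{S:Finite}

\textbf{In this section, $\F$ is a saturated fusion system over a finite $p$-group $S$.}

\begin{theorem}[{\cite[Theorem~5.4]{H}, \cite[Theorems~B, C and G]{CH}}]\label{T:Finite}
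Let $\E_1,\dots,\E_l$ be subnormal subsystems of $\F$ over $T_1,\dots,T_l$.
\begin{itemize}
\item[(a)] There is a subsystem $\J\subn\F$ over $\<T_1,\dots,T_l\>$ in which all $\E_i$ are subnormal, such that $\J\subn\G$ for every saturated subsystem $\G$ in which all $\E_i$ are subnormal.
\item[(b)] There is a subsystem $\M$ over $T_1\cap\dots\cap T_l$ which is subnormal in all $\E_i$, such that $\D\subn\M$ for every subsystem $\D$ which is subnormal in all $\E_i$.
\item[(c)] If all $\E_i$ are normal in $\F$, then so are $\J$ and $\M$.
\end{itemize}
\end{theorem}

To pass to a limit we have to control both the length of a subnormal series and its underlying subgroups.

\begin{lemma}\label{L:Series}
Suppose that every subgroup of $S$ can be generated by $r$ elements. Let $\E\subn\F$ be a subsystem over a subgroup $T$ of defect at most $e$ in $S$. Put $d=e+1+\lfloor r^2\log_2p\rfloor$. Then there is a series $\E=\N_d\norm\cdots\norm\N_0=\F$ in which the subgroup underlying $\N_{i+1}$ is generated by the $\N_i$-conjugates of the elements of $T$.
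\end{lemma}

\begin{proof}
Let $\L$ be a regular locality over $\F$. By \cite[Theorem~F]{CH}, we have $\E=\F_T(\H)$ for a partial subnormal subgroup $\H$ with $\H\cap S=T$. Put $G=N_\L(S\cap F^*(\L))$. This is a group of characteristic $p$ with Sylow subgroup $S$. We take the following from \cite{H}.
\begin{itemize}
\item[(i)] $G$ acts on $\L$ by automorphisms. Each $f\in\L$ is a product $yg$ with $y\in E(\L)$, $g\in G$ and $S_f=S_{(y,g)}$ (Lemmas~3.1, 3.4 and~3.5).
\item[(ii)] If $\K\subn\L$, then $K:=\K\cap G\subn G$ and $\K\norm E(\L)K$ (Lemmas~3.7 and~4.3, applied as in the proof of Theorem~4.8 with $\H_1=\H_2=\K$).
\item[(iii)] If $K_0\norm K_1\subn G$, then $E(\L)K_0\norm E(\L)K_1$ (proof of Lemma~4.2).
\end{itemize}

Put $H=\H\cap G$ and $Q=O_p(G)$. As $G/Q$ acts faithfully on $Q/\Phi(Q)$, its order is at most $p^{r^2}$. So $HQ$ has defect at most $r^2\log_2p$ in $G$. Since $H$ is subnormal of $p$-power index in $HQ$, we have $O^p(H)=O^p(HQ)\norm HQ$. From $H=O^p(H)T$ and $HQ=O^p(H)TQ$ it follows that $H$ has defect at most $e$ in $HQ$. By (i)--(iii), there is thus a series $\H=\M_d\norm\cdots\norm\M_0=\L$.

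Now put $\K=\<\H^g\colon g\in G\>$. By \cite[Corollary~4.11]{H}, we have $\K\subn\L$ and $\K\cap S=\<H^g\cap S\colon g\in G\>$. Let $f=yg$ be as in (i). If $a\in\K$ and $a^f$ is defined, then $S_f=S_{(y,g)}$ gives $a^f=(a^y)^g$, and this lies in $\K$ by (ii). So $\K$ is the normal closure of $\H$ in $\L$. Each $H^g\cap S$ is a Sylow subgroup of $H^g$ and hence $G$-conjugate to $T$. As $\K\cap S$ is strongly closed, it is therefore the subgroup generated by the $\F$-conjugates of the elements of $T$.

Partial subnormal subgroups of $\L$ are regular localities \cite[Theorem~3.2]{H}, so this step can be repeated. Let $\K_0=\L$, and let $\K_{i+1}$ be the normal closure of $\H$ in $\K_i$. By induction $\K_i\subseteq\M_i$, so $\K_d=\H$. By \cite[Theorem~A]{CH}, the systems $\N_i=\F_{S\cap\K_i}(\K_i)$ form the required series.
\end{proof}

\section{Truncations of fusion systems}\label{S:Trunc}

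\textbf{In this section, $\F$ is a saturated fusion system over a discrete $p$-toral group $S$.}

\smallskip
The constructions below depend on an integer $n$. Data which do not depend on $n$ are called \emph{fixed}. We shall raise the lower bound on $n$ several times, always in terms of finitely many fixed data.

\subsection{The construction}
Fix a finite subgroup $X$ with $S=XS^\circ$. For $p^n\geq|X|$ define $\lambda\colon S\to S^\circ$ by $\lambda(xu)=u^{p^n}$, where $x\in X$ and $u\in S^\circ$. This is well defined, and $\lambda(ss')=\lambda(s)^{s'}\lambda(s')$. Hence
\[t*s:=t^s\lambda(s)\qquad(t\in S^\circ,\ s\in S)\]
defines an action of $S$ on the set $S^\circ$. The orbits of a divisible subgroup $D\leq S^\circ$ are the cosets of $D$. In particular, the action is transitive. Write $P(t)$ for the stabilizer of $t$ in $P\leq S$, and put $P[n]=P(1)$. Thus $S[n]=X\Omega_n(S^\circ)$.

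A fixed element $s$ lies in $S[n]$ for large $n$, and then
\begin{equation}\label{E:s}
t*s=t^s\quad\text{for all }t\in S^\circ.
\end{equation}
Let $\theta\colon Q\to S$ be a fixed homomorphism with $Q\leq S$. Write $Q=X_QQ^\circ$ with $X_Q$ finite. As soon as $X_Q$ and $X_Q\theta$ lie in $S[n]$, we have
\begin{equation}\label{E:theta}
\lambda(x)\in Q^\circ\quad\text{and}\quad\lambda(x\theta)=\lambda(x)\theta\quad\text{for all }x\in Q.
\end{equation}
Moreover, $\lambda|_Q$ is then the map which our definition gives for $Q$ and $X_Q$.

A \emph{pair} $(P,t)$ consists of a subgroup $P\leq S$ and an element $t\in S^\circ$. It is \emph{stable} if $P\leq S(t)$. We consider two kinds of \emph{moves} between pairs.
\begin{itemize}
\item For $s\in S$, the \emph{$s$-move} is $c_s\colon(P,t)\to(P^s,t*s)$.
\item For an $\F$-morphism $\theta$ with domain $Q$, the \emph{$\theta$-move} is $\theta|_P\colon(P,t)\to(P\theta,t\theta)$. It is defined if $P\leq Q$, $t\in Q$ and $t\theta\in S^\circ$.
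\end{itemize}
By (F1) and (F4), we can fix a finite set $\Theta$ of $\F$-isomorphisms between closed subgroups, closed under inverses, such that every $\F$-isomorphism between closed subgroups is of the form $c_s\theta c_{s'}$ with $\theta\in\Theta$ and $s,s'\in S$.

Let $\bG=\bG_n(\F)$ be the following groupoid. Its objects are the pairs. Its \emph{arrows} $(P,t)\to(P',t')$ are the group isomorphisms $P\to P'$ obtained by composing a sequence of $S$-moves and $\Theta$-moves which leads from $(P,t)$ to $(P',t')$. For large $n$ it has two basic properties.
\begin{itemize}
\item[(M1)] An arrow $(P,t)\to(P',t')$ restricts to an arrow on each subgroup of $P$, extends uniquely to an arrow $(P^\bullet,t)\to(P'^\bullet,t')$, and maps $P(t)$ onto $P'(t')$.
\item[(M2)] If $\theta$ is any fixed $\F$-morphism, then all $\theta$-moves are arrows for large $n$.
\end{itemize}
Indeed, (M1) holds for moves by (F4) and \eqref{E:theta}. For (M2), write $\theta$ as a restriction of $c_s\theta'c_{s'}$ with $\theta'\in\Theta$, and apply \eqref{E:s} to $s$ and $s'$.

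The arrows $(P,t)\to(P',t)$ with $P,P'\leq S(t)$ are the isomorphisms of a fusion system $\F(t)\subseteq\F$ over the finite group $S(t)$. An $S$-move from $t$ to $t'$ induces an isomorphism $\F(t)\cong\F(t')$. We define the \emph{truncation}
\[\F[n]:=\F(1).\]
For a saturated subsystem $\E$ over $T$, the same construction gives $\E[n]$ over $T[n]$. Part (b) of Theorem~\ref{T:Trunc} and the second sentence of part (a) follow at once from (M2). The remaining assertions are Propositions~\ref{P:Sat} and~\ref{P:Normal} below, applied with $\E$ as the ambient system.

\subsection{Admissible pairs}
Call a pair $(Q,t)$ \emph{admissible} if $t\in Q$ and $[t,Q]\leq Q^\circ$. In this case let $K(Q,t)$ be the stabilizer of the coset $tQ^\circ$ in $\Aut(Q)$, and put $N(Q,t)=N_S^{K(Q,t)}(Q)$. Then $QC_S(Q)\leq N(Q,t)$. The pair $(R,t)$ is again admissible if $Q\leq R\leq N(Q,t)$ or if $R=Q^\bullet$.

An admissible pair $(Q,t)$ is \emph{extremal} if $Q$ is fully $K(Q,t)$-normalized, and \emph{special} if $Q$ is closed and $\F$-centric. An \emph{$\F$-isomorphism} $(Q,t)\to(Q',t')$ of admissible pairs is an isomorphism $Q\to Q'$ in $\F$ which sends $t$ to $t'$. None of these notions involves $n$.

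\begin{lemma}\label{L:Adm}
\textup{(a)} Every admissible pair is $\F$-isomorphic to an extremal one.

\textup{(b)} Every $\F$-isomorphism of admissible pairs is a composite of restrictions of $\F$-isomorphisms of special pairs.
\end{lemma}

\begin{proof}
Let $(Q,t)$ be admissible, and put $K=K(Q,t)$ and $A=\<t\>Q^\circ\leq S^\circ$.

\textbf{(a)} Choose $\chi\in\Hom_\F(Q,S)$ such that $Q\chi$ is fully $K^\chi$-normalized. Choose $\chi'\in\Hom_\F(N_S(A\chi),S)$ such that $A\chi\chi'$ is fully normalized. By (F3), we have $t\chi\chi'\in S^\circ$. Since $Q\chi\leq N_S^{K^\chi}(Q\chi)\leq N_S(A\chi)$, the pair $(Q\chi\chi',t\chi\chi')$ is defined and extremal.

\textbf{(b)} Let $\theta\colon(Q,t)\to(Q',t')$ be given, and use downward induction on $|Q^\bullet|$. We may assume that $Q$ is closed and not centric. By (a), we may also assume that $(Q',t')$ is extremal. Then $Q'<Q'C_S(Q')$.

The group $N(A,t)$ contains $Q$ and the centric subgroup $C_S(S^\circ)$, so $Q<N(A,t)$. Hence $Q<N_{N(A,t)}(Q)\leq N(Q,t)$. By (F2), there is $\alpha\in\Aut_\F(Q')$ such that $t'\alpha\in t'Q'^\circ\subseteq S^\circ$ and $\theta\alpha$ extends to $N(Q,t)$. Moreover, $\alpha$ extends to $Q'C_S(Q')$. The inductive hypothesis applies to both extensions, and $\theta=(\theta\alpha)\alpha^{-1}$.
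\end{proof}

Suppose that $\theta\in\Theta$ has domain $R$, and that the $\theta$-move is defined on a stable pair $(P,t)$. For $x\in P$ we have $t=t^x\lambda(x)$ and $\lambda(x)\in R^\circ$. Therefore
\begin{equation}\label{E:Q}
P\leq Q:=\{x\in R\colon[t,x]\in R^\circ\}.
\end{equation}
The pair $(Q,t)$ is admissible and $Q^\circ=R^\circ$. Since $R/R^\circ$ is finite, the triple $(\theta,Q,tQ^\circ)$ belongs to a fixed finite set.

\begin{lemma}\label{L:Gen}
There is a fixed finite set of $\F$-isomorphisms $\eta\colon(B,b)\to(B',b')$ of special pairs with the following property. For large $n$, every arrow between stable pairs is a composite of $S$-moves and of restrictions of $\eta$-moves $(B(t),t)\to(B'(t\eta),t\eta)$ with $t\in bB^\circ$.
\end{lemma}

\begin{proof}
For each triple arising in \eqref{E:Q}, choose one element $t$ of the coset and factor $\theta|_Q\colon(Q,t)\to(Q\theta,t\theta)$ by Lemma~\ref{L:Adm}(b). This factorization serves for the whole coset, since the successive images of $Q^\circ$ lie in the groups $B^\circ$. Now apply (M2) to the finitely many factors. By (M1), the intermediate images of a stable pair are stable.
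\end{proof}

For a special pair $(B,t)$, fix a set $\Theta_B$ of representatives for $\Hom_\F(B,S)/\Inn(S)$. We choose it to contain the inclusion, and so that $B\theta=B$ whenever $\theta\in\Theta_B$ and $B\theta$ is $S$-conjugate to $B$.

\begin{lemma}\label{L:NF}
Let $(B,t)$ be a fixed special pair. For large $n$, every arrow with source $(B,t)$ is a $\theta$-move with $\theta\in\Theta_B$, followed by an $S$-move.
\end{lemma}

\begin{proof}
By induction on the number of moves, it suffices to treat a $\theta$-move with $\theta\in\Theta_B$, followed by an $s$-move, followed by an $\eta$-move with $\eta\in\Theta$. Let $R$ be the domain of $\eta$. By (F1), and since $C_S(B\theta)\leq B\theta$, the set $\{s\in S\colon(B\theta)^s\leq R\}$ is a union of finitely many cosets $s_0R$. For each of the finitely many triples $(\theta,s_0,\eta)$, write $\theta c_{s_0}\eta=\theta'c_{s_1}$ with $\theta'\in\Theta_B$ and $s_1\in S$. Take $n$ so large that all $s_0$ and $s_1$ lie in $S[n]$.

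Let $s=s_0r$ with $r\in R$. The given composite is the map $\theta'c_{s_1(r\eta)}$. By \eqref{E:s} and \eqref{E:theta}, the second entry of its target is
\[\big((t\theta)^{s_0r}\lambda(r)\big)\eta=(t\theta')^{s_1(r\eta)}\lambda(r\eta).\]
This element lies in $S^\circ$. So $t\theta'\in S^\circ$, and the element equals $t\theta'*(s_1(r\eta))$, as required.
\end{proof}

\subsection{Saturation}

\begin{prop}\label{P:Sat}
$\F[n]$ is saturated for large $n$.
\end{prop}

\begin{proof}
For special pairs $(B,b)$ there are only finitely many $S$-classes of $(B,bB^\circ)$. Choose a special pair for each class, replace it by an $\F$-isomorphic extremal pair, and let $\X$ be the resulting finite set. Call a stable pair \emph{good} if it is isomorphic in $\bG$ to $(B(t),t)$ for some $(B,t)\in\X$. Using $B^\circ$-moves and (M2), we see that for a fixed special pair $(B,b)$ and large $n$,
\begin{equation}\label{E:Good}
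(B(t),t)\text{ is good for all }t\in bB^\circ.
\end{equation}
Let $\H$ be the set of all $P\leq S[n]$ such that $(P,1)$ is good. It is closed under $\F[n]$-conjugacy. By \cite[Theorem~2.2]{BCGLO}, in the form \cite[Theorem~I.3.10]{AKO}, it suffices to prove the following.
\begin{itemize}
\item[(1)] $\F[n]$ is generated by morphisms between members of $\H$.
\item[(2)] Each member of $\H$ is $\F[n]$-conjugate to a fully automized and receptive subgroup.
\item[(3)] Each $\F[n]$-centric subgroup outside $\H$ has a conjugate $P$ with $\Out_{S[n]}(P)\cap O_p(\Out_{\F[n]}(P))\neq1$.
\end{itemize}

\textbf{(1)} Factor a morphism of $\F[n]$ by Lemma~\ref{L:Gen}. Transport each intermediate pair to one with second entry $1$ by an $S$-move. The $S$-moves in the factorization become conjugations by elements of $S[n]$, and $S[n]\in\H$ because $(S,1)$ is special. By \eqref{E:Good}, the other factors become restrictions of morphisms between members of $\H$.

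\smallskip
\textbf{(2)} Let $(B,t)\in\X$ and $P=B(t)$. We show that $P$ is fully automized and receptive in $\F(t)$. The group $B$ acts on $tB^\circ$, and $B^\circ$ acts transitively, so $B=PB^\circ$. Since $\Omega_n(B^\circ)\leq P$, we have $P^\bullet=B$ for large $n$. By (M1), restriction identifies the group $\Gamma$ of arrows $(B,t)\to(B,t)$ with $\Aut_{\F(t)}(P)$.

Put $K=K(B,t)$, $G=\Aut_\F^K(B)$ and $G_0=\Aut_S^K(B)$. Write $\gamma\in\Gamma$ as $\theta c_s$ according to Lemma~\ref{L:NF}. Then $B\theta=B$ and $s\in N_S(B)$. As $B$ is centric, $N_S(B)^\circ=B^\circ$, so $\lambda(s)\in B^\circ$ for large $n$. The equation $t=t\theta*s=(t\gamma)\lambda(s)$ now shows that $\gamma\in G$. If $\gamma\in G_0$, then $\theta$ is the inclusion, and so $s\in S(t)$. Thus $\Gamma\leq G$, and $\Gamma\cap G_0$ restricts into $\Aut_{S(t)}(P)$.

Fix representatives $\eta$ for the cosets $\eta G_0$ in $G$. For large $n$, each $\eta$-move followed by a suitable $B^\circ$-move lies in $\Gamma$. Hence $G=\Gamma G_0$, and $|\Gamma:\Gamma\cap G_0|=|G:G_0|$ is prime to $p$ by (F2). So $P$ is fully automized.

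For each $\theta\in\Theta_B$, let
\[M_\theta=\{x\in N_S(B\theta)\colon\theta c_x\theta^{-1}\in\Aut_S(B)\}.\]
As $B$ is receptive in $\F$, we can fix an extension $\rho_\theta\in\Hom_\F(M_\theta,S)$ of $\theta^{-1}$. Take $n$ so large that all $\rho_\theta$-moves are arrows. Let $\phi\colon P'\to P$ be an isomorphism in $\F(t)$. By Lemma~\ref{L:NF}, we have $\phi^{-1}=\theta c_s|_P$ with $\theta\in\Theta_B$ and $t\theta*s=t$. Since $P$ is dense in $B$, the group $N_\phi$ formed in $\F(t)$ lies in $M_\theta^s$. The $s^{-1}$-move followed by the $\rho_\theta$-move therefore extends $\phi$ to $N_\phi$ in $\F(t)$. So $P$ is receptive.

\smallskip
\textbf{(3)} Suppose that $P$ is $\F[n]$-centric and has no conjugate as in (3). We show that $(P,1)$ is good. We may replace it by any pair isomorphic to it in $\bG$, which we denote by $(P,t)$. Every such pair has the following property:
\begin{equation}\label{E:Rad}
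\text{if }x\in N_{S(t)}(P)\text{ and }c_x|_P\in O_p(\Aut_{\F(t)}(P)),\text{ then }x\in P.
\end{equation}

We first reduce to fixed data. After an $S$-move, $B:=P^\bullet$ belongs to a fixed finite set. As $P$ stabilizes $t$ and $B=PB^\circ$, it follows from \eqref{E:theta} that $t$ lies in the group
\[D=\{u\in S^\circ\colon[u,B]\leq B^\circ\}\leq N_S(B).\]
After a $D^\circ$-move, $t$ belongs to a fixed transversal of $D^\circ$ in $D$. With $Q=B\<t\>$, the pair $(Q,t)$ is admissible and belongs to a fixed finite set. By Lemma~\ref{L:Adm}(a) and (M2), we may assume that $(Q,t)$ is extremal, with $(B,Q,t)$ still in a fixed finite set.

By (M1), every element of $\Aut_{\F(t)}(P)$ extends to an automorphism of $B$ which normalizes $B(t)$. Hence $\Aut_{B(t)}(P)$ is normal in $\Aut_{\F(t)}(P)$. By \eqref{E:Rad}, we get $N_{B(t)}(P)=P$, and so $P=B(t)$.

For large $n$ we have $t\in S[n]$, so $t\in S(t)$ and $t$ normalizes $P$. The subgroup $P\cap B^\circ$ is $\Aut_{\F(t)}(P)$-invariant, and $t$ centralizes both $P\cap B^\circ$ and $P/(P\cap B^\circ)$. Thus $c_t|_P\in O_p(\Aut_{\F(t)}(P))$. By \eqref{E:Rad}, we obtain $t\in P$ and $Q=B$.

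Finally, $C_S(B)\cap S[n]$ stabilizes $t$ and centralizes $P$, so it lies in $P\leq B$. For large $n$ this forces $C_S(B)\leq B$. As $B$ is receptive, it is centric. So $(B,t)$ is special, and $(P,t)$ is good by \eqref{E:Good}.
\end{proof}

\subsection{Normal subsystems}
Let $\E\norm\F$ be a subsystem over $T$. An arrow of $\bG_n(\F)$ between subgroups of $T$ may pass through pairs whose second entry is not in $T^\circ$. To deal with this, we extend $\E$ to suitable subgroups of
\[V:=TS^\circ.\]
Put $C=C_S(T)^\circ$. As $\Out_S(T)$ is finite, we have $S^\circ=T^\circ C$. Hence $V=TC$ and $C\leq Z(V)$.

Call $R\leq V$ \emph{full} if $RT=V$. In that case $R^\circ T^\circ=S^\circ$ and $R=(R\cap T)R^\circ$. So every $\F$-conjugate $R\theta$ lies in $V$. It is again full, because strong closure of $T$ gives $(R\theta)T/T\cong RT/T=V/T$.

Let $\E^+$ be the set of $\F$-isomorphisms $\theta\colon R\to R'$ between full subgroups such that $\theta|_{R\cap T}$ lies in $\E$ and $x\theta\in xT$ for all $x\in R$. This set contains $\Inn(V)$. It is closed under composition, inverses and restriction to full subgroups.

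\begin{lemma}\label{L:Plus}
\textup{(a)} Every $\F$-morphism defined on a full subgroup has the form $\theta\beta$ with $\theta\in\E^+$ and $\beta\in\Aut_\F(V)$.

\textup{(b)} Every $\E$-morphism defined on an $\E$-centric subgroup $Q$ extends to an element of $\E^+$ with domain $QC$.
\end{lemma}

\begin{proof}
\textbf{(a)} By \eqref{E:Strong}, the set $\E^+$ is invariant under $\Aut_\F(V)$. For the same reason it contains $\alpha^{-1}c_x\alpha$ whenever $R$ is full, $\alpha\in\Aut_\F(R)$ and $x\in N_V(R)$. Apply Lemma~\ref{L:Alperin} to the set of full subgroups.

\textbf{(b)} By invariance and the Frattini condition, every $\F$-conjugate $Q'$ of $Q$ is $\E$-centric. Hence $C_V(Q')\leq Q'C$ and $Q'C\cap T=Q'$. If $\phi\in\Hom_\F(QC,S)$, its image is thus a full subgroup between $Q\phi$ and $(Q\phi)C$, and so it equals $(Q\phi)C$.

Let $\alpha\in\Aut_\F(Q)$, and let $\chi$ map $Q$ onto a receptive conjugate. Both $\alpha\chi$ and $\chi$ extend to $QC$, and the extensions have the same image. So $\alpha$ extends to an element of $\Aut_\F(QC)$. It follows that $\alpha^{-1}c_x\alpha$ extends as required for every $x\in N_T(Q)$. The elements of $\Aut_\E(T)$ do so by the extension condition. By the previous paragraph these extensions can be restricted and composed. Now apply Lemma~\ref{L:Alperin} to $\E$ and its centric subgroups.
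\end{proof}

\begin{prop}\label{P:Normal}
$\E[n]\norm\F[n]$ for large $n$.
\end{prop}

\begin{proof}
Both systems are saturated for large $n$, and $T[n]$ is strongly closed in $\F[n]$. Fix a finite group $Y\leq\Aut_\F(V)$ such that $\Aut_X(V)\leq Y$ and $\Aut_\F(V)=\Inn(V)Y$. Fix also a finite set $\Theta^+\subseteq\E^+$ which is closed under inverses and under conjugation by $Y$, and which contains the finitely many fixed morphisms specified in Steps~2 and~3.

In Steps~1--3 we consider only stable pairs $(P,t)$ with $P\leq T$, where $t\in S^\circ$ is arbitrary. Let $\bE$ be the groupoid on these pairs generated by the $T$-moves and the $\Theta^+$-moves. A \emph{global move} is a composite of $S$-moves and $Y$-moves. It is given by an automorphism of $T$ and a permutation of $S^\circ$, so it applies to all these pairs. By (M2), global moves are arrows of $\bG_n(\F)$.

\smallskip
\emph{Step 1: Global moves normalize $\bE$.}
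For $Y$-moves this follows from \eqref{E:theta} and the choice of $\Theta^+$. This covers the $X$-moves, so it remains to treat $u\in S^\circ$. The $u$-move conjugates $T$-moves to $T$-moves. Let $\theta\in\Theta^+$ have domain $R$, and write $u^{-1}=vr$ with $v\in T^\circ$ and $r\in R^\circ$. By \eqref{E:theta}, the $r$-move followed by the $\theta$-move equals the $\theta$-move followed by the $r\theta$-move. So the sequence of moves $u^{-1},\theta,u$ has the same composite as $v,\theta,(r\theta)u$. This composite lies in $\bE$, since $(r\theta)u\in rTu=T$.

\smallskip
\emph{Step 2: If $t\in T^\circ$, then $\bE$ and $\bG_n(\E)$ have the same arrows with source $(P,t)$.}
If a $\theta$-move with $\theta\in\Theta^+$ is defined on $(P,t)$, then $t\theta\in T^\circ$. This follows from (F3), because $\Aut_\F(S^\circ)$ normalizes $T\cap S^\circ$ and hence $T^\circ$. By (M2) for $\E$, this move is an arrow of $\bG_n(\E)$. So are the $T$-moves. For the converse, apply Lemma~\ref{L:Gen} to $\E$. The finitely many morphisms $\eta$ which it provides extend to elements of $\E^+$ by Lemma~\ref{L:Plus}(b). We include these extensions in $\Theta^+$.

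\smallskip
\emph{Step 3: Every arrow of $\bG_n(\F)$ with source $(P,t)$ is an arrow of $\bE$ followed by a global move.}
By Step~1, it suffices to write each $\theta$-move with $\theta\in\Theta$ as a composite of arrows of $\bE$ and global moves. Let $Q$ be as in \eqref{E:Q}, and put $Q_1=(Q\cap T)\<t\>Q^\circ$. Then $P\leq Q_1$, the pair $(Q_1,t)$ is admissible, and $Q_1,Q_1\theta\leq V$. By Lemma~\ref{L:Adm}(a), there is an $\F$-morphism $\chi$ on $Q_1\theta$ with receptive image and with $t\theta\chi\in S^\circ$. We can choose $\chi$ depending only on the triple $(\theta,Q,tQ^\circ)$.

Since $C\leq Z(V)$, the morphisms $\theta\chi$ and $\chi$ extend to the full subgroups $Q_1C$ and $(Q_1\theta)C$. By Lemma~\ref{L:Plus}(a), each extension has the form $\theta_0\beta$ with $\theta_0\in\E^+$ and $\beta\in Y$. We include these finitely many $\theta_0$ in $\Theta^+$. As $\beta$ normalizes $S^\circ$, all the resulting moves are defined. The equation $\theta|_{Q_1}=(\theta\chi)\chi^{-1}$ gives the claim.

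\smallskip
Now let $\phi\colon(P,1)\to(P',1)$ be an arrow with $P\leq T[n]$, and write $\phi=\phi_0\gamma$ as in Step~3. By Step~2, the target of $\phi_0$ has its second entry in $T^\circ$. After inserting a $T^\circ$-move and its inverse, we may assume that this entry is $1$. Then $\phi_0$ lies in $\E[n]$, and the global move $\gamma$ fixes $1$. So $\gamma$ induces an element of $\Aut_{\F[n]}(T[n])$, which normalizes $\E[n]$ by Steps~1 and~2. This proves the Frattini condition, and the case $P=T[n]$ proves invariance.

For the extension condition, take $n$ so large that $T[n]$ is dense in $T$ with respect to $\E$ and $C_S(T[n])=C_S(T)$. The latter is possible as $S$ is artinian. Apply Lemma~\ref{L:NF} to $\E$ and $(T,1)$. It shows that each element of $\Aut_{\E[n]}(T[n])$ is the restriction of some $\theta c_x$, where $x\in T[n]$ and $\theta$ lies in a fixed finite subset of $\Aut_\E(T)$. For each such $\theta$, fix an extension $\bar\theta\in\Aut_\F(TC_S(T))$ with $[C_S(T),\bar\theta]\leq Z(T)$. By (M2), for large $n$ the map $\bar\theta c_x$ restricts to an $\F[n]$-automorphism of $T[n]C_{S[n]}(T[n])$. Finally,
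\[[C_{S[n]}(T[n]),\bar\theta c_x]\leq Z(T)\cap S[n]\leq Z(T[n]).\qedhere\]
\end{proof}

This completes the proof of Theorem~\ref{T:Trunc}.

\section{Limits of normal and subnormal subsystems}\label{S:Limit}

Fix an ultrafilter on a set $\Lambda$. A statement holds for \emph{almost all} $\nu\in\Lambda$ if it holds on a member of the ultrafilter. Families indexed by $\Lambda$ need only be defined, and satisfy our hypotheses, for almost all $\nu$.

Finite groups $T_\nu$ \emph{exhaust} a discrete $p$-toral group $T$ if $T_\nu\leq T$ for almost all $\nu$ and each element of $T$ lies in almost all $T_\nu$. Let $\E_\nu$ and $\E$ be saturated fusion systems over such groups $T_\nu$ and $T$. We write $\E_\nu\to\E$ if $\E_\nu\subseteq\E$ for almost all $\nu$ and each morphism of $\E$ between finite subgroups lies in almost all $\E_\nu$. By the continuity axiom, a family has at most one limit.

\smallskip
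\textbf{In this section, $\F$ is a saturated fusion system over a discrete $p$-toral group $S$, and $\F_\nu\to\F$, where $\F_\nu$ is a system over $S_\nu$.}

\begin{prop}\label{P:Limit}
Let $\N_\nu\norm\F_\nu$ be subsystems over subgroups $N_\nu$ which exhaust $N\leq S$. Then $\N_\nu\to\N$ for some normal subsystem $\N$ of $\F$ over $N$.
\end{prop}

\begin{proof}
Let $\N$ consist of the $\F$-morphisms between subgroups of $N$ whose restriction to each finite subgroup lies in almost all $\N_\nu$. This is a fusion system over $N$ which satisfies the continuity axiom. Strong closure and \eqref{E:Strong} can be tested on finite subgroups, so they hold for $N$ and $\N$. This gives invariance. Together with Lemma~\ref{L:Alperin} for $V=N$, it also gives the Frattini condition. In what follows, closures and density refer to $\F$.

\smallskip
\emph{Step 1: Automorphisms of $N$.}
Fix a finite dense subgroup $P$ of $N$. For almost all $\nu$ we have $P\leq N_\nu\leq N$ and $\F_\nu\subseteq\F$. By unique extension, we can then regard
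\[H_\nu:=\Aut_{\N_\nu}(N_\nu)\norm G_\nu:=\Aut_{\F_\nu}(N_\nu)\]
as subgroups of $\Aut_\F(N)$. We claim that each element of $\Aut_\N(N)$ lies in almost all $H_\nu$, and that $H_\nu\leq\Aut_\N(N)$ for almost all $\nu$.

Let $R\leq N_\nu$ be dense in $N$. The elements of $\Aut_{\N_\nu}(R)$ whose extension to $N$ is inner form a normal $p$-subgroup containing $\Aut_{N_\nu}(R)$. So if $R$ is centric and radical in $\N_\nu$, then $N_{N_\nu}(R)=R$, that is, $R=N_\nu$. All conjugates of $P$ are dense in $N$. Hence, by Alperin's fusion theorem, every $\N_\nu$-morphism on $P$ is the restriction of an element of $H_\nu$. This proves the first claim. With the Frattini condition for $\N_\nu$, it also shows that each element of $\Aut_\F(N)$ lies in almost all $G_\nu$.

As $\Out_\F(N)$ is finite, there is one group $H$ with $H_\nu\Inn(N)=H$ for almost all $\nu$. The quotient $H/\Inn(N)$ is a $p'$-group, so the torsion group $H$ is generated by $\Inn(N)$ and its $p'$-elements. Let $\beta$ be such an element. For almost all $\nu$, it lies in $G_\nu\cap H=H_\nu(G_\nu\cap\Inn(N))$. In this group $H_\nu$ is normal of $p$-power index, so $\beta\in H_\nu$. Thus $\beta\in\Aut_\N(N)$. Hence $H\leq\Aut_\N(N)$, which proves the second claim.

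\smallskip
\emph{Step 2: For almost all $\nu$, each $\N_\nu$-morphism on a subgroup $R$ extends to an $\N$-morphism on $R^\bullet\cap N$.}
An $\F$-morphism $\phi$ on $R$ extends to an isomorphism $R^\bullet\cap N\to(R\phi)^\bullet\cap N$. So it suffices to consider the generators of $\N_\nu$ given by Lemma~\ref{L:Alperin}. The elements of $H_\nu$ are covered by Step~1. For a generator $\alpha^{-1}c_x\alpha$ on $R$, extend $\alpha$ to $R^\bullet\cap N$ and use \eqref{E:Strong} for $\N$. In particular, $\N_\nu\subseteq\N$ for almost all $\nu$.

\smallskip
\emph{Step 3: $\N$ is saturated.}
By (F1), every $\N$-conjugacy class contains a fully $\N$-normalized subgroup $Q$. We show that $Q$ is fully automized and receptive. Let $\phi\colon R\to Q$ be an isomorphism in $\N$. Put $L=N_N(Q)$, and let $M$ be the group $N_\phi$ formed in $\N$. Choose $Y^*\geq\Aut_N(Q)$ such that $Y^*/\Inn(Q)$ is a Sylow $p$-subgroup of $\Out_\N(Q)$.

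Choose finite dense subgroups $L_0\leq L$ and $M_0\leq M$. Next choose a finite group $Y$ with $Y^*=Y\Inn(Q)$ which contains $\Aut_{L_0}(Q)$ and $\phi^{-1}\Aut_{M_0}(R)\phi$. Finally, choose a finite, dense, $Y$-invariant subgroup $Q_0\leq Q$, and put $R_0=Q_0\phi^{-1}$. Take $\nu$ as in Step~2 such that $L_0,M_0\leq N_\nu$ and $\N_\nu$ contains $\phi|_{R_0}$ and $Y|_{Q_0}$.

As $\N_\nu$ is saturated, it contains a morphism $\chi$ on $Q_0$ such that $Q_0\chi$ is receptive and $\chi^{-1}Y\chi\leq\Aut_{N_\nu}(Q_0\chi)$. Then $\chi$ extends in $\N_\nu$ to $Q_0L_0$, and $\phi\chi$ extends to $R_0M_0$. By Step~2 they extend further to $\bar\chi\in\Hom_\N(L,N)$ and $\psi\in\Hom_\N(M,N)$. Since $Q$ is fully normalized,
\[L\bar\chi=N_N(Q\bar\chi).\]
By density, $\psi|_R=\phi\bar\chi$. So $M\psi\leq L\bar\chi$, and $\psi\bar\chi^{-1}$ extends $\phi$ to $M$. Thus $Q$ is receptive.

If $\eta\in Y$, then there is $y\in N_\nu$ such that $\eta\bar\chi=\bar\chi c_y$ on $Q_0$, and hence on $Q$. Then $y\in N_N(Q\bar\chi)=L\bar\chi$, and so $\eta\in\Aut_N(Q)$. Thus $Y^*=\Aut_N(Q)$, and $Q$ is fully automized.

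\smallskip
\emph{Step 4: The extension condition.}
Let $\alpha\in\Aut_\N(N)$, $D=C_S(N)$ and $\bar D=D/Z(N)$. Choose a finite dense subgroup $D_0\leq D$ whose image in $\bar D$ contains $\Omega_2(\bar D^\circ)$ and covers $\bar D/\bar D^\circ$. For almost all $\nu$ we have $\alpha\in H_\nu$ and $D_0\leq C_{S_\nu}(N_\nu)$. The extension condition for $\N_\nu$ gives an $\F$-morphism $\bar\alpha$ on $N_\nu D_0$ which agrees with $\alpha$ on $N_\nu$ and satisfies $[D_0,\bar\alpha]\leq N$.

By density, $\bar\alpha$ extends to $ND$ and agrees with $\alpha$ on $N$. It therefore normalizes $D$. By (F1), it induces an automorphism of $\bar D$ of finite order, which is trivial on the image of $D_0$. The kernel of $\mathrm{GL}_l(\mathbb Z_p)\to\mathrm{GL}_l(\mathbb Z/p^2)$ is torsion-free for every $l$. So this automorphism is trivial on $\bar D^\circ$, and hence on $\bar D$. That is, $[D,\bar\alpha]\leq Z(N)$.
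\end{proof}

\begin{prop}\label{P:SubLimit}
Suppose that every finite subgroup of $S$ can be generated by $r$ elements. Let $\E_\nu\subn\F_\nu$ be subsystems over subgroups $T_\nu$ which exhaust $T\leq S$ and have defect at most $e$ in $S_\nu$. Then $\E_\nu\to\E$ for a subnormal subsystem $\E$ of $\F$ over $T$, of defect at most $e+1+r^2\log_2p$.
\end{prop}

\begin{proof}
Take series $\E_\nu=\N_{d,\nu}\norm\cdots\norm\N_{0,\nu}=\F_\nu$ as in Lemma~\ref{L:Series}. Suppose that $\N_{i,\nu}\to\N_i$ for some $i<d$, as is the case for $i=0$. Let $N$ be generated by the $\N_i$-conjugates of the elements of $T$. Each element of $N$ is a product of finitely many such conjugates. So the subgroups underlying the systems $\N_{i+1,\nu}$ exhaust $N$. By Proposition~\ref{P:Limit}, we have $\N_{i+1,\nu}\to\N_{i+1}$ for some $\N_{i+1}\norm\N_i$. The assertion follows with $\E=\N_d$.
\end{proof}

\section{The Join Theorem and related results}\label{S:Join}

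\textbf{In this section, $\F$ is a saturated fusion system over a discrete $p$-toral group $S$, where $S^\circ$ has rank $m$ and index $p^k$.}

\begin{theorem}\label{T:Main}
Let $(\E_i)_{i\in I}$ be a non-empty family of subnormal subsystems of $\F$, where $\E_i$ is a subsystem over $T_i$. There are subsystems $\J$ over $\<T_i\colon i\in I\>$ and $\M$ over $\bigcap_{i\in I}T_i$ with the following properties.
\begin{itemize}
\item[(a)] $\M\subn\E_i\subn\J\subn\F$ for all $i\in I$. The defect of $\J$ in $\F$ is at most $k+2+(m+k)^2\log_2p$.
\item[(b)] If $\G$ is a saturated subsystem of $\F$ and $\E_i\subn\G$ for all $i$, then $\J\subn\G$.
\item[(c)] If $\D\subn\E_i$ for all $i$, then $\D\subn\M$.
\item[(d)] If every $\E_i$ is normal in $\F$, then so are $\J$ and $\M$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of all $\nu=(J,n)$, where $J$ is a non-empty finite subset of $I$ and $n\geq1$. Consider the sets
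\[\{(J,n)\colon J\supseteq J_0,\ n\geq f(J)\},\]
where $J_0\subseteq I$ is finite and $f$ is any integer-valued function. They have the finite intersection property, so we can choose an ultrafilter containing them all. If a statement holds, for each $J\supseteq J_0$, for all large $n$, then it holds for almost all $\nu$. By Theorem~\ref{T:Trunc}(a), we have $\G[n]\to\G$ for every saturated subsystem $\G$ of $\F$.

By Theorem~\ref{T:Trunc}(c), for almost all $\nu=(J,n)$ the systems $\E_j[n]$ with $j\in J$ are subnormal in $\F[n]$. Let $\J_\nu$ and $\M_\nu$ be the subsystems which Theorem~\ref{T:Finite} assigns to them. Their underlying subgroups are
\[\<T_j[n]\colon j\in J\>\quad\text{and}\quad\bigcap_{j\in J}T_j[n].\]
The former exhaust $\<T_i\colon i\in I\>$. The latter exhaust $\bigcap_{i\in I}T_i$, because this is the intersection of finitely many $T_i$ in the artinian group $S$.

We check the numerical hypotheses of Proposition~\ref{P:SubLimit}. Every finite subgroup of $S$ can be generated by $r=m+k$ elements. If $T$ underlies a subnormal subsystem of $\F$, then $T$ is subnormal in $S$, and so $\Omega_n(S^\circ)$ normalizes $T[n]$ by Lemma~\ref{L:Torus}. It also normalizes joins and intersections of such groups. Now $\Omega_n(S^\circ)$ is normal of index $p^k$ in $S[n]$. So all these groups have defect at most $e=k+1$ in every subgroup of $S[n]$ which contains them. This justifies each use of Proposition~\ref{P:SubLimit} below.

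That proposition gives $\J_\nu\to\J\subn\F$ and $\M_\nu\to\M\subn\F$, with the stated bound on the defect. For a given $i$, we have $\M_\nu\subn\E_i[n]\subn\J_\nu$ for almost all $\nu$. Apply the proposition with $\E_i$ and with $\J$ as the ambient system. Since limits are unique, we obtain (a).

Let $\G$ be as in (b). By Theorem~\ref{T:Trunc}, for almost all $(J,n)$ the system $\G[n]$ is a saturated subsystem of $\F[n]$ in which each $\E_j[n]$ with $j\in J$ is subnormal. Theorem~\ref{T:Finite}(a) gives $\J_\nu\subn\G[n]$, and Proposition~\ref{P:SubLimit} gives $\J\subn\G$. In the same way, in (c) we have $\D[n]\subn\M_\nu$ for almost all $\nu$, and hence $\D\subn\M$. Part (d) follows from Theorem~\ref{T:Finite}(c) and Proposition~\ref{P:Limit}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:Join} and~\ref{T:Lattice}]
Theorem~\ref{T:Join} follows from parts (a), (b) and (d) of Theorem~\ref{T:Main}. By (a)--(c), the systems $\J$ and $\M$ are the join and the meet of the $\E_i$ with respect to $\subn$. The trivial subsystem and $\F$ are normal, and they are the least and the greatest element. Together with (d), this gives the lattice statements. The bound on the defect is (a) for a family with one member.
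\end{proof}

We also obtain a converse to Theorem~\ref{T:Trunc}(c).

\begin{corollary}\label{C:Test}
Let $\E$ be a saturated subsystem of $\F$ over $T$. Then $\E\norm\F$ if and only if $\E[n]\norm\F[n]$ for infinitely many $n$. Moreover, $\E\subn\F$ if and only if $T$ is subnormal in $S$ and $\E[n]\subn\F[n]$ for infinitely many $n$.
\end{corollary}

\begin{proof}
The conditions are necessary by Theorem~\ref{T:Trunc}(c). For sufficiency, take a non-principal ultrafilter on the given set of integers. Then apply Proposition~\ref{P:Limit} or Proposition~\ref{P:SubLimit}, with $r$ and $e$ as in the proof of Theorem~\ref{T:Main}.
\end{proof}

The following examples explain the form of the results in Section~\ref{S:Limit}.

\begin{ex}
Let $p=2$ and $\F=\F_S(S)$.

(a) Let $S=\mathbb Z/2^\infty\rtimes T$, where $T$ has order $2$ and acts by inversion, and let $\E=\F_T(T)$. Then $\E[n]\subn\F[n]$ for all large $n$, since $S[n]$ is a finite $2$-group. But $\E$ is not subnormal in $\F$, by Lemma~\ref{L:Torus}. So the bound $e$ in Proposition~\ref{P:SubLimit} and the condition on $T$ in Corollary~\ref{C:Test} cannot be omitted.

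(b) Let $S=T_1T_2$ be the central product of two infinite generalized quaternion groups, with their centres identified. The join of the normal subsystems $\F_{T_i}(T_i)$ is $\F$. However, $|S[n]|=2^{2n+2}$, while $|T_1[n]T_2[n]|=2^{2n+1}$. So the join of the truncations is not the truncation of the join. This is why Proposition~\ref{P:Limit} has to allow families other than truncations.
\end{ex}

\end{document}
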